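# Exponentially Faithful Discretization of Weakly Nonlinear Oscillations and the Optimal Accuracy at a Fixed Time Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit difference scheme for analytic weakly nonlinear oscillations with $r$ frequencies. It evaluates the nonlinearity once per step. At almost every fixed step size, however large, its reduced dynamics agrees with the renormalization group (RG) equation of the differential equation beyond all orders in the coupling $\epsilon$. For badly approximable steps the error is $\exp[-c(\epsilon^{-1}\log\epsilon^{-1})^{1/(r+2)}]$. We prove that no stable multistep scheme, linear or nonlinear, can improve this rate except for the constant $c$. The limit cycle of the Rayleigh equation is reproduced with this accuracy for all time.

---

The long-time behavior of a weakly nonlinear oscillation is governed by an equation for its slowly varying amplitudes. When time is put on a lattice, this equation changes. Harmonics generated by the nonlinearity respond incorrectly, and high harmonics are mistaken for low ones. One would like to know how closely a difference equation can follow the true reduced dynamics when the step $h$ is not small.

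The RG method [1] produces amplitude equations as conditions for an envelope of local solutions [2], and it is equivalent to averaging and normal form theory [3]. Kunihiro and Matsukidaira [4] extended it to difference equations, with a residual $O(\epsilon^p)$. They also found a discretization of the Rayleigh equation whose limit cycle has the correct radius at lowest order, independently of $h$. The reduction of a *given* flow or map has since been developed much further [5], with exponentially small remainders in the analytic case [6,7]. The known bounds on the *discrepancy* between a flow and its discretization are weaker. Symplectic methods reproduce weakly attracting tori up to a power of a small step [8]. A modified trigonometric method captures the leading slow energy exchange with one evaluation per step [9]. Multi-revolution and uniformly accurate methods reach any fixed order, using additional evaluations or derivatives of the nonlinearity [10]. To our knowledge, neither faithfulness beyond all orders with one evaluation per fixed step nor a limit on such faithfulness has been established.

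This paper establishes both. We first construct a scheme whose reduced dynamics is exponentially close to the true one (statements IV and V below), and then show that its rate is optimal (statement VI). Fitting multistep coefficients to polynomials times harmonics goes back to Gautschi and to Stiefel and Bettis [11]. The new difficulty is to keep the scheme stable while the number of fitted harmonics, and their multiplicity, grow like a power of $1/\epsilon$. Stable causal filters of growing order occur in one-bit quantization [12], and our lower bound is in the spirit of the impossibility theorem for equispaced samples [13].

Consider $\dot x=Lx+\epsilon f(x)$ in $\mathbb R^d$. Suppose that $e^{tL}=\mathcal R(\omega t)$, where $\omega\in\mathbb R^r$ and $\mathcal R$ is an orthogonal representation of the $r$-torus. Put $u=e^{-tL}x$ and measure time in units of $h$. Then

$$
\dot u=\eta F(\theta t,u),\qquad \eta=\epsilon h,\quad \theta=h\omega, \tag{1}
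$$

with $F(\varphi,u)=\mathcal R(-\varphi)f(\mathcal R(\varphi)u)$.

We treat Eq. (1) for a general $F$, so that external forcing is included. Let $D\subset\mathbb R^d$, and let $D_s$ be its complex $s$-neighborhood. We assume that $F$ is $2\pi$-periodic in each $\varphi_i$, real for real arguments, and analytic with $|F|\le1$ for $|{\rm Im}\,\varphi_i|<\sigma$, $u\in D_{8\rho}$. Any other bound on $F$ can be absorbed into $\eta$. By Cauchy's estimate and boundedness, $F$ is Lipschitz in $u$ on $D_{7\rho}$.

For $k\in\mathbb Z^r$ write $|k|=\sum|k_i|$ and $d_k={\rm dist}(k\cdot\theta,2\pi\mathbb Z)$, except that $d_0=1$. We assume the Diophantine condition

$$
\delta(K)\equiv\min_{0<|k|\le K}d_k\ \ge\ \gamma K^{-\nu}. \tag{2}
$$

Suppose that $|k\cdot\omega|\ge\gamma'|k|^{-\nu'}$ for all $k\neq0$ and some $\nu'<r$. This holds for $r=1$, $\omega\ne0$, and for almost every $\omega$. The Borel–Cantelli lemma then gives (2), with every $\nu>r$, for almost every $h$. We call the step *badly approximable* if (2) holds with $\nu=r$.

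The accuracy will be governed by

$$
m_*=\sup\{K\ge1:\ \eta K^2\le\Lambda\,\delta(K)\},\qquad \Lambda=\log(1/\eta). \tag{3}
$$

From (2) and Dirichlet's bound $\delta(K)\le CK^{-r}$ we get

$$
c\,(\Lambda/\eta)^{1/(\nu+2)}\le m_*\le C\,(\Lambda/\eta)^{1/(r+2)}. \tag{4}
$$

Throughout, $\eta$ is sufficiently small. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $r,\sigma,\rho,\gamma,\nu$. In particular, they do not depend on the dimension $d$, and they depend on $h$ only through (2).

Let $a\le1/8$ be a small constant, to be fixed below, and set

$$
m=\lfloor am_*\rfloor,\quad \delta=\delta(2m),\quad \mu=\eta m/\rho,\quad J=\lfloor\rho/\eta\rfloor .
$$

Since $\delta\ge\delta(m_*/2)\ge\eta m_*^2/(4\Lambda)$, we have

$$
\eta m^2/\delta\le4a^2\Lambda,\qquad \Lambda\le2(\nu+2)\log m,\qquad \eta\le\mu\le\delta,\qquad \mu(J+1)\ge m . \tag{5}
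$$

Also $\mu\to0$, and any power of $1/\eta$ can be absorbed into $e^{-cm}$ by decreasing $c$. The points $z_k=e^{-ik\cdot\theta}$, $|k|\le m$, are separated by angles of at least $\delta$. Therefore

$$
\sum_{|k|\le m}1/d_k\le C\Lambda/\delta . \tag{6}
$$

Our scheme is

$$
u_{n+1}=u_n+\eta\sum_{j=0}^n\beta_j\,F(\theta(n-j),u_{n-j}),\qquad
\sum_{j\ge0}\beta_jz^j=1+(1-z)Q(z). \tag{7}
$$

It is Euler's method corrected by a causal filter $Q(z)=\sum_{j\ge0}q_jz^j$. The sum over the past would integrate $e^{st}$ exactly over one step if $Q(e^{-s})$ were equal to

$$
\chi(s)=e^s\Big(\frac1s-\frac1{e^s-1}\Big).
$$

This cannot hold for all $s$, because $\chi$ is not $2\pi i$-periodic. We therefore interpolate a different branch at each harmonic. With $\lambda=e^{2\mu}$, define

$$
\chi_k(z)=\chi\big(ik\cdot\theta-{\rm Log}(z/z_k)\big),\qquad
\Phi(z)=\prod_{|k|\le m}\Big[\frac{\lambda(z-z_k)}{\lambda^2-\bar z_kz}\Big]^m,\qquad
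Q=\Phi\sum_{|k|\le m}\Pi_k . \tag{8}
$$

Here $\Pi_k$ is the principal part of $\chi_k/\Phi$ at $z_k$.

The function $Q$ is rational and analytic in $|z|<\lambda^2$. Its Taylor coefficients are real, by the symmetry $k\to-k$. The sum in (7) can thus be updated by a linear recursion on $O(m^{r+1})$ auxiliary vectors. If $F$ comes from an autonomous $f$, rotating these vectors and $u_n$ by $\mathcal R(\theta n)$ turns (7) into an autonomous map. The coefficients depend on $\eta$, $\theta$ and $\rho$, but not on $F$.

**(I)** *If $a$ is small enough, then*

$$
\eta\sum_j|q_j|e^{\mu j}\le\frac1m,\qquad \eta\sum_j|\beta_j|e^{\mu j}\le1 . \tag{9}
$$

*Moreover, for every linear combination $P$ of the functions $t^le^{ik\cdot\theta t}$ with $l<m$ and $|k|\le m$,*

$$
\int_n^{n+1}P(t)\,dt=\sum_{j\ge0}\beta_jP(n-j). \tag{10}
$$

To obtain (10), note that $Q-\chi_k$ vanishes to order $m$ at $z_k$. Hence

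$$
\sum_j\beta_je^{s(n-j)}-\int_n^{n+1}e^{st}dt
$$

vanishes to order $m$ at $s=ik\cdot\theta$. Differentiating $l$ times in $s$ gives (10).

For (9), consider the discs $|w-z_k|\le\delta/8$. Their mutual distances are at least $\delta/4$. On the $k$th disc $|{\rm Log}(w/z_k)|\le\delta/4$, so $|\chi_k|\le C/d_k$. This includes $k=0$, since $\chi$ is regular at the origin.

The factors of $\Phi$ satisfy

$$
\Big|\frac{\lambda^2-\bar z_lw}{\lambda(w-z_l)}\Big|^2=1+\frac{(\lambda^2-1)(\lambda^2-|w|^2)}{\lambda^2|w-z_l|^2}.
$$

In particular $|\Phi|=1$ on $|w|=\lambda$. On the annulus $\delta/16\le|w-z_k|\le\delta/8$, the numerator on the right is at most $C\mu\delta$. Separation gives $\sum_l|w-z_l|^{-2}\le C\delta^{-2}$ there. By (5),

$$
\log|1/\Phi(w)|\le Cm\mu/\delta\le Ca^2\log m ,
$$

with $C$ independent of $a$. We fix $a$ so that $|1/\Phi|\le m^{1/4}$ on all these annuli.

Now let $|z|=\lambda$. One of the two circles about $z_k$ of radii $\delta/16$ and $\delta/8$ is at distance at least $\delta/32$ from $z$. Integrating over that circle, we have

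$$
\Pi_k(z)=\frac1{2\pi i}\oint\frac{\chi_k(w)\,dw}{\Phi(w)(z-w)},
$$

with the additional term $\chi_k(z)/\Phi(z)$ if $z$ lies inside. In either case

$$
|\Pi_k(z)|\le\frac{Cm^{1/4}}{d_k}\,\frac{\delta}{\delta+|z-z_k|}.
$$

The $L^2$ norm of $\Pi_k$ on $|z|=\lambda$ is therefore at most $Cm^{1/4}\delta^{1/2}/d_k$. Parseval's identity and (6) give

$$
\Big(\sum_j q_j^2e^{4\mu j}\Big)^{1/2}\le Cm^{1/4}\Lambda\delta^{-1/2}.
$$

By the Cauchy–Schwarz inequality and (5),

$$
\eta\sum_j|q_j|e^{\mu j}\le\frac{C\eta\, m^{1/4}\Lambda}{\sqrt{\delta\mu}}\le C\Lambda^{3/2}m^{-5/4}\le\frac1m .
$$

The second bound in (9) follows from $\eta+(1+e^\mu)/m\le1$. ∎

Equation (10) has a direct meaning for the RG method. Let $F$ be a trigonometric polynomial of degree $g\ge1$ in $\varphi$. Through order $m/g$, the naive perturbation series of $\dot u$, secular terms included, consists of functions covered by (10). With $\beta_j$ held fixed and the sum extended over the whole past, the scheme and the differential equation thus have the same local solutions through that order. These local solutions are the input of the envelope construction of Ref. [4].

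For actual estimates we need the RG equation of (1) with a controlled remainder. Results of this kind are known [6], and we include a short proof of the version required.

**(II)** *There are analytic functions $U(\varphi,A)=A+W(\varphi,A)$ and $G(A)$, defined for $|{\rm Im}\,\varphi_i|<\sigma$ and $A\in D_{5\rho}$, with the following properties. We have $|G|\le1$. The functions $W$ and $G-\langle F\rangle$, and their first derivatives in $A$, are $O(\Lambda^2/m^2)$, where $\langle\cdot\rangle$ is the mean over $\varphi$. Every real solution of (1) can be written, while it lies in $D_{4\rho}$, as*

$$
u(t)=U(\theta t,A(t)),\qquad \dot A=\eta\,G(A)+O(e^{-cm}). \tag{11}
$$

For a periodic function $H$ with Fourier coefficients $\hat H_k$, put

$$
\mathcal IH=\sum_{0<|k|\le m}\frac{\hat H_k\,e^{ik\cdot\varphi}}{ik\cdot\theta}.
$$

Since $|\hat H_k|\le e^{-\sigma|k|}\sup|H|$, Eqs. (5) and (6) show that $\eta\mathcal I$ has norm at most $\zeta=C\Lambda^2/m^2$ in the supremum norm on the strip. Starting from $W_0=0$, set

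$$
G_j=\langle F(\varphi,A+W_j)\rangle,\qquad H_j=F(\varphi,A+W_j)-(\partial_AW_j)G_j,\qquad W_{j+1}=\eta\mathcal IH_j .
$$

Let $\|\cdot\|_j$ be the supremum norm for $A\in D_{7\rho-j\rho/m}$. Note that $m\zeta\to0$. Cauchy's estimate gives, by induction for $j\le m$,

$$
\|W_j\|_j\le2\zeta,\qquad \|G_j\|_j\le1,\qquad \|H_j\|_{j+1}\le2 .
$$

With $H_{-1}=0$, it also gives for $j\ge1$

$$
\|H_j-H_{j-1}\|_{j+1}\le Cm\|W_j-W_{j-1}\|_j\le\tfrac12\|H_{j-1}-H_{j-2}\|_j .
$$

Take $W=W_m$ and $G=G_m$. Since $\langle W\rangle=0$, we have $\langle H_m\rangle=G$. The residual

$$
\theta\cdot\partial_\varphi W+\eta(1+\partial_AW)G-\eta F(\varphi,A+W)
$$

is then $\eta$ times the modes $0<|k|\le m$ of $H_{m-1}-H_m$, minus $\eta$ times the modes $|k|>m$ of $H_m$. For real $\varphi$ both parts are $O(e^{-cm})$. The derivative bounds on $D_{5\rho}$ follow from Cauchy's estimate. Finally, $U(\varphi,\cdot)$ can be inverted near the identity by contraction, and substitution into (1) gives (11). ∎

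We can now show that exact solutions nearly satisfy the scheme.

**(III)** *Let $v$ be a real solution of (1) with ${\rm dist}(v(n),D)\le\rho$. Let $|V_j|\le1$ for all $j\le n$, with $V_j=F(\theta j,v(j))$ for $n-J\le j\le n$. Then*

$$
v(n+1)-v(n)=\eta\sum_{j\ge0}\beta_jV_{n-j}+O(e^{-cm}). \tag{12}
$$

Let $\tilde A(\tau)$ solve $\tilde A'=G(\tilde A)$, where $\tilde A(0)$ is the amplitude of $v$ at time $n$. It is analytic and lies in $D_{4\rho}$ for complex $|\tau|<2\rho$. By (11) and Gronwall's inequality,

$$
v(t)=U\big(\theta t,\tilde A(\eta(t-n))\big)+O(e^{-cm})\qquad\text{for }\eta|t-n|\le\rho .
$$

Expand $F(\varphi,U(\varphi,\tilde A(\tau)))=\sum Y_{kl}e^{ik\cdot\varphi}\tau^l$. The coefficients obey $|Y_{kl}|\le e^{-\sigma|k|}(2\rho)^{-l}$. Keep the terms with $|k|\le m$ and $l<m$, put $\varphi=\theta t$ and $\tau=\eta(t-n)$, and call the result $P(t)$. Then

$$
F(\theta t,v(t))=P(t)+O(e^{-cm})\qquad\text{for }\eta|t-n|\le\rho .
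$$

For $j>J$ the number $y=\eta j/\rho$ exceeds 1. Since $y\le e^{y-1}$,

$$
|P(n-j)|+|V_{n-j}|\le Cy^m\le Ce^{-m}e^{\mu j}.
$$

Apply (10) to $P$. By (9), the lags $j\le J$ and the lags $j>J$ each contribute an error $O(e^{-cm})$. ∎

The main property of the scheme is that it reduces to the true RG equation, whatever the starting values. Multistep methods with a small step are known to reduce to one-step methods [14]. Here the step is not small, and the reduced map is identified with the exact flow.

**(IV)** *Let $u_0,\dots,u_n\in D$, and suppose that (7) holds from some step $n_0\ge0$ onward. The values $u_0,\dots,u_{n_0}$ are arbitrary. If $n\ge n_0+J$, and $v$ is the solution of (1) with $v(n)=u_n$, then*

$$
|u_{n+1}-v(n+1)|\le e^{-cm_*}.
$$

*Consequently, the amplitudes defined by $u_n=U(\theta n,A_n)$ obey*

$$
A_{n+1}=\exp(\eta G)(A_n)+O(e^{-cm_*}), \tag{13}
$$

*where $\exp(\eta G)$ is the time-$\eta$ flow of $G$. The bounds are uniform in $n$.*

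Set $V_j=F(\theta j,v(j))$ for $n-2J\le j\le n$, and $V_j=0$ for earlier $j$. Put

$$
e_j=u_j-v(j),\qquad \Delta_j=F(\theta j,u_j)-V_j,
$$

where the first term of $\Delta_j$ is omitted for $j<0$. Then $|\Delta_j|\le2$ for all $j\le n$, and $|\Delta_j|\le C|e_j|$ for $n-J\le j\le n$.

Statement (III) applies at each step from $n-J$ to $n$. Subtracting (12) from (7) and summing, we get for $n-J\le j\le n$

$$
e_n-e_j=\eta\sum_{i=j}^{n-1}\Delta_i+\eta(q*\Delta)_{n-1}-\eta(q*\Delta)_{j-1}+O(e^{-cm}), \tag{14}
$$

where $(q*\Delta)_i=\sum_{l\ge0}q_l\Delta_{i-l}$.

Let $X=\sup_{j\le n}e^{-\mu(n-j)}|\Delta_j|$. Since $e_n=0$, Eqs. (9) and (14) yield

$$
e^{-\mu(n-j)}|e_j|\le\Big(\frac{\eta}{1-e^{-\mu}}+\frac{2e^\mu}m\Big)X+e^{-cm}\le\frac CmX+e^{-cm}.
$$

The indices $j<n-J$ contribute at most $2e^{-\mu(J+1)}\le2e^{-m}$ to $X$. Thus $X\le CX/m+e^{-cm}$, and so $X=O(e^{-cm})$. One more step gives

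$$
|e_{n+1}|\le\eta\sum_j|\beta_j||\Delta_{n-j}|+e^{-cm}\le X+e^{-cm}.
$$

Equation (13) follows by applying (11) to $v$. ∎

The same identity controls the initial value problem and the effect of rounding errors. Let $N=T/\eta$ be an integer, with $T$ bounded above and below. The constants may now depend on these bounds.

**(V)** *Suppose that a solution $u(t)$ of (1) stays in $D$ for $0\le t\le N$. Run (7) from a step $n_0\ge J$. If the starting values $u_0,\dots,u_{n_0}$ and all evaluations of $F$ have errors of at most $\xi\le\eta$, then*

$$
\max_{n\le N}|u_n-u(n)|\le C\xi+e^{-cm_*}. \tag{15}
$$

Take $v=u$, with $V_j=0$ for $j<0$, and include the evaluation errors in $\Delta_j$. Then $|\Delta_j|\le C|e_j|+\xi$ as long as $u_j\in D_\rho$. Equation (14) holds with $j=n_0$. Hence $M_n=\max_{i\le n}|e_i|$ satisfies

$$
M_n\le C\xi+e^{-cm}+C\eta\sum_{i<n}M_i+\frac CmM_n .
$$

Absorbing the last term and applying Gronwall's inequality gives (15). By induction, this bound also keeps $u_n$ in $D_\rho$. ∎

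We illustrate (IV) with the example of Ref. [4], the Rayleigh equation

$$
\ddot x+x=\epsilon\,\dot x\,(1-\dot x^2/3).
$$

Here $r=1$ and $\theta=h$. The averaged field is a positive multiple of $(1-|A|^2/4)A$, and the exact limit cycle $\Gamma$ in the phase plane is close to the circle of radius 2.

Fix $0<R_-<2<R_+$. Let $D$ be the disc of radius $R_++2$, and take $\rho<\min(R_-,1)/4$. The constants in this example may depend on $R_\pm$. Start the scheme from a single point with $R_-\le|u_0|\le R_+$, so that $n_0=0$. Summing (7) and using (9), we find $|u_n-u_0|\le\rho+1/m$ for $n\le J$. Hence $|A_J|$ lies in the interval $[R_-/2,R_++1]$.

The iteration in (II) preserves the rotation symmetry of $F$. Therefore $G$ commutes with rotations, and

$$
\mathcal R(\varphi)U(\varphi,A)=U(0,\mathcal R(\varphi)A).
$$

By the $C^1$ estimate in (II), the radial part of $G$ has a single zero $R_\eta=2+o(1)$ in the above interval. This zero attracts the interval at a rate bounded below. By (13), the radii $R_n=|A_n|$ satisfy

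$$
|R_{n+1}-R_\eta|\le(1-c\eta)|R_n-R_\eta|+e^{-cm_*},\qquad n\ge J .
$$

The inward drift at the ends of the interval exceeds the error term. By induction the orbit stays in $D$, so the inequality holds forever.

By (11), the exact solution on $\Gamma$ satisfies the same inequality at all times. Thus $\Gamma$ lies within $e^{-cm_*}$ of the closed curve $U(0,\{|A|=R_\eta\})$. Since $\Gamma$ winds around the origin, it also passes that close to every point of the curve. For fixed $h$ with $h/2\pi$ badly approximable, we conclude that

$$
{\rm dist}\big(\mathcal R(hn)u_n,\Gamma\big)\le Ce^{-c\epsilon hn}+\exp\!\big[-c(\epsilon^{-1}\log\epsilon^{-1})^{1/3}\big]\qquad\text{for all }n\ge0 . \tag{16}
$$

The angular part of $G$ depends only on $|A|$, so the limiting frequency is reproduced to the same exponential accuracy. The step may be longer than the period. By comparison, the scheme of Ref. [4] has a step-dependent frequency at order $\epsilon^0$ and a step-dependent third harmonic at order $\epsilon$.

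It remains to show that the exponent $m_*$ cannot be improved. By a *multistep scheme* we mean any system of relations among $u_0,\dots,u_N$ and the samples $F(\theta n,u_n)$ that produces a sequence from starting values $u_0,\dots,u_{n_0}$, where $n_0\le N/2$. The relations may be explicit or implicit, linear or nonlinear. They may depend on $\eta$, $\theta$ and $n$, but not on $F$.

We say that the scheme has *accuracy $\mathcal E$ and stability exponent $p\ge0$* if the following holds for every $D$, every $F$ in our class, and every solution staying in $D$. Each run whose starting values and samples have errors of at most $\xi\le\eta^{p+1}$ satisfies

$$
\max_{n\le N}|u_n-u(n)|\le\mathcal E+\eta^{-p}\xi . \tag{17}
$$

We may decrease $\rho$ so that $J\le N/2$. By (V), our scheme then has $p=1$ and $\mathcal E=e^{-cm_*}$.

**(VI)** *Assume (2), and assume that $|k\cdot\theta|\ge\gamma'|k|^{-\nu'}$ for all $k\ne0$ and some $\nu'<r$. Already for $d=2$, every multistep scheme with stability exponent $p$ has*

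$$
\mathcal E\ge e^{-Cm_*}, \tag{18}
$$

*where $C$ and the threshold for $\eta$ may also depend on $p,\gamma',\nu'$.*

The idea is to construct a force that is almost invisible on the lattice and yet moves the solution. Put $K=2m_*$ and $\kappa=K^2/\Lambda$. By (3), there is a $k$ with $0<|k|\le K$ such that

$$
k\cdot\theta=2\pi\ell+\alpha,\qquad \ell\in\mathbb Z,\qquad |\alpha|=\delta(K)<\eta\kappa .
$$

Here $\ell\ne0$, because $\delta(K)\le CK^{-r}<\gamma'K^{-\nu'}$. The function

$$
w(t)=e^{\kappa(\eta t-T)}\big(e^{ik\cdot\theta t}-e^{i\alpha t}\big)
$$

vanishes at all integers. For $t\le N/2$ it is smaller than any power of $\eta$. With $s_0=\eta\kappa+i\alpha$, we have

$$
\int_0^Nw\,dt=e^{-\kappa T}(e^{s_0N}-1)\Big(\frac1{s_0+2\pi i\ell}-\frac1{s_0}\Big).
$$

Since $s_0\to0$ by (4), this integral has modulus at least 1.

We next replace the two envelopes $e^{\kappa(\tau-T)}$ and $e^{\kappa(\tau-T)+i\alpha\tau/\eta}$ by polynomials on $[0,T]$. The required degree grows only like $\sqrt{\kappa\Lambda}=K$, a familiar feature of Chebyshev expansions of exponentials [15]. Indeed, put

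$$
\tau-T=\tfrac T2(\cos\psi-1),\qquad b=\Lambda/K\le1 .
$$

Since $|\alpha|/\eta\le\kappa$, both envelopes are bounded for $|{\rm Im}\,\psi|\le b$ by

$$
\exp\!\big[\tfrac12\kappa T(\sqrt{\cosh2b}-1)\big]\le e^{\kappa Tb^2}=e^{T\Lambda}.
$$

Their $j$th Chebyshev coefficients are therefore at most $2e^{T\Lambda-jb}$. Truncation at degree $\lceil(T+p+5)K\rceil$ gives polynomials $P_1,P_2$ whose errors on $[0,T]$ are at most $\eta^{p+3}$.

By Bernstein's inequality, $P_1$ and $P_2$ are bounded by $e^{CK}$ in the complex $16\rho$-neighborhood of $[0,T]$. Also $|e^{ik\cdot\varphi}|\le e^{\sigma K}$ on the strip. For real arguments define

$$
g(\varphi,\tau)=g_0\,{\rm Re}\Big[e^{i\vartheta}\big(e^{ik\cdot\varphi}P_1(\tau)-P_2(\tau)\big)\Big],\qquad g_0=e^{-C_1K},
$$

where $\vartheta$ is chosen so that $e^{i\vartheta}\int_0^Nw\,dt>0$. For a large enough constant $C_1$, the analytic continuation of $g$ satisfies $|g|\le1/2$ on this complex domain.

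Now take $u=(s,y)$ and $D=[0,T/2]\times[-T,T]$. Compare the two admissible fields

$$
F^0=(\tfrac12,0),\qquad F^1=\big(\tfrac12,\,g(\varphi,2s)\big),
$$

both with $u(0)=0$. For both, $s(t)=\eta t/2$. For $F^1$, the properties of $w$ give

$$
|g(\theta n,\eta n)|\le2g_0\eta^{p+3}\quad(n\le N),\qquad |y(n)|\le Cg_0\eta^{p+3}\quad(n\le N/2),\qquad y(N)\ge g_0\eta/2 .
$$

We may assume that $\mathcal E\le\eta^{p+2}$, since otherwise (18) already holds. Run the scheme on $F^0$ without errors. The result $(s_n,y_n)$ is within $\mathcal E$ of $(\eta n/2,0)$. Because $g$ is Lipschitz, the same sequence is a run for $F^1$ with errors

$$
\xi\le C(g_0\eta^{p+3}+\mathcal E)\le\eta^{p+1}.
$$

Applying (17) to this run gives

$$
g_0\eta/2\le|y(N)-y_N|+|y_N|\le2\mathcal E+Cg_0\eta^3+C\eta^{-p}\mathcal E .
$$

Hence $\mathcal E\ge c\,\eta^{p+1}g_0\ge e^{-Cm_*}$. ∎

Some condition on the step is unavoidable. If $k\cdot\theta\in2\pi\mathbb Z\setminus\{0\}$ for some $k$, the same proof applies with $\alpha=0$ and with $K$ a large multiple of $\Lambda$. It gives $\mathcal E\ge\eta^C$, so no stable scheme is then accurate beyond all orders.

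To sum up, an explicit scheme with one evaluation per step reduces to the RG equation of the underlying differential equation up to an exponentially small error, and it does so from arbitrary starting values. Under the assumptions of (VI), the best accuracy of a stable multistep scheme satisfies

$$
e^{-Cm_*}\le\mathcal E_{\rm best}\le e^{-cm_*}.
$$

Here $m_*=\epsilon^{-1/(r+2)+o(1)}$ for almost every step, and $m_*\asymp(\epsilon^{-1}\log\epsilon^{-1})^{1/(r+2)}$ for badly approximable steps. The lower bound is a worst-case statement over Eq. (1), and it does not cover methods that evaluate $F$ away from the computed lattice trajectory. The scheme requires the linear frequencies to be known, and its linear memory grows with $m$. We have not optimized the constants or tested the scheme numerically. Whether a similar law holds for partial difference equations, such as the discrete Swift–Hohenberg equation of Ref. [4], remains open.

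---

[1] L.-Y. Chen, N. Goldenfeld and Y. Oono, Phys. Rev. Lett. **73**, 1311 (1994); Phys. Rev. E **54**, 376 (1996).

[2] T. Kunihiro, Prog. Theor. Phys. **94**, 503 (1995).

[3] R. E. L. DeVille, A. Harkin, M. Holzer, K. Josić and T. J. Kaper, Physica D **237**, 1029 (2008); H. Chiba, SIAM J. Appl. Dyn. Syst. **8**, 1066 (2009).

[4] T. Kunihiro and J. Matsukidaira, Phys. Rev. E **57**, 4817 (1998), arXiv:patt-sol/9705003.

[5] H. S. Dumas, J. A. Ellison and M. Vogt, arXiv:physics/0311058; C.-S. Liu, arXiv:1702.08512; E. Koroglu and S. Jain, arXiv:2612.01562.

[6] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); C. Simó, in *Hamiltonian Mechanics: Integrability and Chaotic Behavior* (Plenum, 1994); P. Chartier, A. Murua and J. M. Sanz-Serna, Found. Comput. Math. **15**, 591 (2015). The iteration in (II) is a truncated version of that of F. Castella, P. Chartier, F. Méhats and A. Murua, Found. Comput. Math. **15**, 519 (2015).

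[7] V. Gelfreich and A. Vieiro, arXiv:2603.10737.

[8] E. Hairer and C. Lubich, Appl. Numer. Math. **29**, 57 (1999); E. Hairer, C. Lubich and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006), Chap. XII.

[9] R. I. McLachlan and A. Stern, arXiv:1305.3216.

[10] P. Chartier, J. Makazaga, A. Murua and G. Vilmart, Numer. Math. **128**, 167 (2014); P. Chartier, M. Lemou, F. Méhats and G. Vilmart, arXiv:1712.06371; Z. Qi, W. Deng and F. Zhu, arXiv:2511.15104.

[11] W. Gautschi, Numer. Math. **3**, 381 (1961); E. Stiefel and D. G. Bettis, Numer. Math. **13**, 154 (1969).

[12] C. S. Güntürk, Comm. Pure Appl. Math. **56**, 1608 (2003).

[13] R. B. Platte, L. N. Trefethen and A. B. J. Kuijlaars, SIAM Rev. **53**, 308 (2011).

[14] U. Kirchgraber, Numer. Math. **48**, 85 (1986).

[15] M. Hochbruck and C. Lubich, SIAM J. Numer. Anal. **34**, 1911 (1997).
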